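\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\oX}{{\overline{X}}}
\newcommand{\tx}{{\widetilde{x}_0}}
\newcommand{\iu}{\sqrt{-1}}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\arsinh}{arsinh}

\title{A Short Proof of Almost-domination for\\ $\alpha_1$-cyclic $\SO_0(2,3)$-Higgs Bundles}
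\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhang's theorem that stable $\alpha_1$-cyclic parabolic $\SO_0(2,3)$-Higgs bundles, under conditions on the weights and the degree, have $\{\alpha_2\}$-almost dominated monodromy. One integration along a Newton flow replaces the Morse-theoretic and variational part of the original argument, and the Higgs field estimate needs only the classical maximum principle. The resulting inequality has an explicit slope and no additive constant.
\end{abstract}

\tableofcontents

\section{Introduction}

Anosov representations, defined by Labourie \cite{La}, are a principal source of discrete surface groups in higher Teichm\"uller theory. The non-Abelian Hodge correspondence describes surface group representations by holomorphic data, namely Higgs bundles, or parabolic Higgs bundles if the surface has punctures \cite{Hi,Si,BGM}. The correspondence passes through a nonlinear PDE, so the Anosov property can seldom be read off from these data.

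This article concerns one family for which it can. An $\alpha_1$-cyclic $\SO_0(2,3)$-Higgs bundle is a sum $\EE=\bigoplus_{i=-2}^2\LL_i$ of line bundles, with $\LL_{-i}=\LL_i^\vee$, whose Higgs field has the components
\begin{equation}\label{eq:cyclic}
\LL_{-2}\xrightarrow{\tau^\vee}\LL_{-1}\xrightarrow{\beta^\vee}\LL_0\xrightarrow{\ \beta\ }\LL_1\xrightarrow{\ \tau\ }\LL_2,
\qquad \LL_2\xrightarrow{\ \gamma\ }\LL_{-1},
\qquad \LL_1\xrightarrow{\gamma^\vee}\LL_{-2},
\end{equation}
where $\tau$ is an isomorphism and $\beta\not\equiv0$. Collier, Tholozan and Toulisse \cite[Remark 4.22]{CTT} asked whether the non-maximal representations arising in this way are Anosov. Filip \cite{Fi} settled the case $\gamma\equiv0$, and Zhang \cite{Zh} the general case.

To state Zhang's result, let $\oX$ be a compact connected Riemann surface and $D\subset\oX$ a finite set, possibly empty. Put $X=\oX\setminus D$ and assume that
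\[\kappa:=\deg\KK_\oX(D)=-\chi(X)>0.\]
The remaining terms are defined in Sections \ref{sec:pre} and \ref{sec:cyclic}.

\begin{theorem}[{\cite[Theorem 1.3]{Zh}}]\label{thm:main}
Let $(\EE,\Phi)$ be an $\alpha_1$-cyclic parabolic $\SO_0(2,3)$-Higgs bundle over $(\oX,D)$ that satisfies assumption A.
\begin{itemize}
\item[(1)] It is stable if and only if $\gamma\not\equiv0$ or $\pardeg\LL_1<\kappa/2$.
\item[(2)] If it is stable, has non-zero weights and $\pardeg\LL_1<\kappa$, then the associated representation $\rho\colon\pi_1(X)\to\SO_0(2,3)$ is $\{\alpha_2\}$-almost dominated.
\end{itemize}
\end{theorem}

For $D=\emptyset$ the conclusion of (2) means that $\rho$ is $\{\alpha_2\}$-Anosov \cite{KLP,BPS}. Our purpose is to give a simpler proof of Theorem \ref{thm:main}. It yields (2) in the more precise form
\begin{equation}\label{eq:main}
\alpha_2(\mu(\rho(\sigma)))\geqslant\varepsilon\, d(\tx,\tx\cdot\sigma)\quad\text{for all }\sigma\in\pi_1(X),
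\qquad \varepsilon:=\inf_X\bigl(\|\tau\|-\|\gamma\|\bigr)>0,
\end{equation}
where the Cartan projection $\mu$ is taken with respect to the harmonic metric at the basepoint $\tx$.

We keep two ideas from the earlier proofs. The first, due to Filip, is to bound $\alpha_2$ from below by the growth of the $\LL_2$-component $v_2$ of a positive flat section $v$. The second, due to Zhang, is that a gap between $\|\tau\|$ and $\|\gamma\|$ keeps this growth under control when $\gamma\not\equiv0$. What changes is the proof of the growth and the proof of the gap.

For the growth, \cite[Sections 4 and 5.1]{Zh} follows \cite[Section 2.2]{Fi} and studies the function $\|v_2\|^2$. That argument uses a Hessian computation, Ekeland's variational principle, a mountain pass lemma, and two estimates along the gradient flow, the second by dyadic decomposition. We work with the section $v_2$ itself. Its covariant derivative is invertible, so $\nabla_Yv_2=-v_2$ defines a vector field $Y$, along which $\|v_2\|$ decays exactly like $e^{-t}$. A single integral then shows both that $v_2$ has only one zero and that it grows exponentially (Lemma \ref{lemma:growth}). The flow of $Y$ is the continuous Newton method. Its use for global inversion theorems of Hadamard--L\'evy type is classical, see \cite{Wa,DGZ}, and our lemma adapts that argument to sections of a vector bundle.

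The gap was found in \cite[Section 4.3]{CTT} for closed surfaces, in a range of degrees. In \cite[Section 3.2]{Zh} it is obtained from the Cheng--Yau maximum principle for an auxiliary metric. The curvature of that metric must be bounded below, and its completeness is checked using the weight filtration of the residue of $\Phi$. We need only the parabolic weights and the classical maximum principle (Proposition \ref{prop:gap}). Beyond textbook material, the only result we use is the Hitchin--Kobayashi correspondence, which is already needed to define $\rho$.

Among later works, Li and Zhang \cite{LZ} use techniques related to those of \cite{Fi,Zh} to construct quasi-isometric embeddings into $\mathrm{PU}(2,n+1)$. A different method, based on nested cones, was developed by Bronstein and Davalo \cite{BD} and applied by Bronstein, Davalo and Li \cite{BDL} to the restricted Slodowy slice of a minimal $\mathfrak{sl}_2$-triple. Over a closed surface that slice contains the bundles \eqref{eq:cyclic} with $\gamma\equiv0$. It excludes components of the Higgs field in the centralizer of the triple, and $\gamma$ is such a component. We know of no earlier proof of the whole of Theorem \ref{thm:main} other than Zhang's.

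\paragraph{Structure of the article}
Section \ref{sec:pre} fixes the definitions. Section \ref{sec:cyclic} treats stability, the splitting of the harmonic metric and the gap. Section \ref{sec:growth} contains the growth lemma, from which Section \ref{sec:proof} deduces \eqref{eq:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Cartan Projection and Almost-domination}

Write $\RR^{2,3}=\RR^2\oplus\RR^3$, with orthonormal bases $p_1,p_2$ of the positive summand and $n_1,n_2,n_3$ of the negative one. By the KAK decomposition, every $A\in\SO_0(2,3)$ is a product $k_-\exp(\mu)k_+$, where $k_\pm\in\SO(2)\times\SO(3)$ and $\exp(\mu)$ acts by
\[p_i\mapsto\cosh\mu_i\cdot p_i+\sinh\mu_i\cdot n_i,\qquad n_i\mapsto\sinh\mu_i\cdot p_i+\cosh\mu_i\cdot n_i\quad(i=1,2),\qquad n_3\mapsto n_3\]
for unique numbers $\mu_1\geqslant\mu_2\geqslant0$. The pair $\mu(A)=(\mu_1,\mu_2)$ is the \textbf{Cartan projection} of $A$, and $\mu(A^{-1})=\mu(A)$. The simple roots are $\alpha_1=\mu_1-\mu_2$ and $\alpha_2=\mu_2$. Taking $v=k_+^{-1}p_2$, we see that
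\begin{equation}\label{eq:KAK}
\text{for some unit vector $v\in\RR^2$, the $\RR^3$-component of $Av$ has length $\sinh\mu_2$.}
\end{equation}

Give $X$ its complete conformal metric $g_{\mathrm{hyp}}$ of curvature $-1$. Let $d$ be the distance on the universal cover $\widetilde X$, and fix $\tx\in\widetilde X$.

\begin{definition}
A representation $\rho\colon\pi_1(X)\to\SO_0(2,3)$ is \textbf{$\{\alpha_2\}$-almost dominated} if there are $\varepsilon,C>0$ with $\alpha_2(\mu(\rho(\sigma)))\geqslant\varepsilon\,d(\tx,\tx\cdot\sigma)-C$ for all $\sigma\in\pi_1(X)$.
\end{definition}

Conjugating $\rho$ changes $\mu\circ\rho$ by a bounded amount, so it does not affect this property.

\subsection{Parabolic Higgs Bundles}

We use the conventions of \cite{BGM,Zh}. A \textbf{parabolic $\SO_0(2,3)$-Higgs bundle} has an underlying holomorphic bundle $\EE=\UU\oplus\VV$ over $\oX$. Here $\UU$ and $\VV$ have ranks $2$ and $3$, trivial determinants, and non-degenerate holomorphic symmetric forms $Q_\UU$ and $Q_\VV$. Their fibers at each $p\in D$ carry isotropic flags with weights in $(-1/2,1/2)$, symmetric about $0$. The Higgs field $\Phi\in\mathrm H^0(\oX,\operatorname{End}(\EE)\otimes\KK_\oX(D))$ exchanges $\UU$ and $\VV$ and is skew for $Q:=Q_\UU\oplus Q_\VV$.

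Near $p\in D$, take a coordinate $z$ centered at $p$ and a holomorphic frame $(e_k)$ compatible with the flags, and let $\zeta_k$ be the weight of $e_k$. Thus each step of a flag is spanned by the frame vectors of weight at most a given number. It is required that
\begin{equation}\label{eq:parabolic}
\text{the entry of $\Phi$ from $e_l$ to $e_k$ is }O\bigl(z^{\lceil\zeta_k-\zeta_l\rceil}\bigr)\,\dd z/z.
\end{equation}
The \textbf{parabolic degree} of a subbundle is its degree minus the sum of the weights induced on its fibers over $D$.

\begin{definition}
$(\EE,\Phi)$ is \textbf{stable} if, whenever $\UU'\subset\UU$ and $\VV'\subset\VV$ are isotropic subbundles with $\Phi$-invariant sum, we have $\pardeg(\UU'\oplus\VV')\leqslant0$, strictly if $\VV'\neq0$.
\end{definition}

An \textbf{automorphism} of $(\EE,\Phi)$ is a holomorphic section of $\SO(\UU)\times\SO(\VV)$ over $\oX$ that preserves the flags and commutes with $\Phi$.

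\subsection{Hitchin--Kobayashi Correspondence}

Put $B=Q_\UU\oplus(-Q_\VV)$. A Hermitian metric $h=h_\UU\oplus h_\VV$ on $\EE|_X$ is \textbf{compatible} if $h(u,v)=B(u,\bar v)$ for an antilinear involution $v\mapsto\bar v$. The fixed vectors of the involution form a real bundle $\EE_\RR=\UU_\RR\oplus\VV_\RR$, on which $Q=h_\UU\oplus(-h_\VV)$. The metric is \textbf{adapted} if, near each puncture and in a frame as above, it lies between two multiples of $\operatorname{diag}(|z|^{-2\zeta_k})$ by factors $|z|^{o(1)}$.

\begin{fact}[{\cite{Si}, \cite[Theorem 5.1]{BGM}}]\label{fact:HK}
A stable parabolic $\SO_0(2,3)$-Higgs bundle has a compatible adapted metric $h$ whose Chern connection $\nabla$ satisfies
\begin{equation}\label{eq:Hitchin}
F(\nabla)+[\Phi,\Phi^{*_h}]=0.
\end{equation}
Any two such metrics differ by an automorphism. The connection $\mathrm D=\nabla+\Phi+\Phi^{*_h}$ is flat, preserves $\EE_\RR$ and $Q$, and has monodromy in $\SO_0(2,3)$.
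\end{fact}

We call $h$ the \textbf{harmonic metric}. The monodromy $\rho$ of $\mathrm D$ is the representation associated with $(\EE,\Phi)$. In \cite{BGM} the condition at $D$ is phrased as mutual boundedness with a model metric, which differs from $\operatorname{diag}(|z|^{-2\zeta_k})$ by powers of $|\ln|z||$. For solutions of \eqref{eq:Hitchin} the two conditions agree \cite[Section 7]{Si}.

\section{\texorpdfstring{$\alpha_1$-cyclic Parabolic $\SO_0(2,3)$}{Cyclic Parabolic SO(2,3)}-Higgs Bundles}\label{sec:cyclic}

\subsection{Definitions and Basic Properties}

\begin{definition}
A parabolic $\SO_0(2,3)$-Higgs bundle is \textbf{$\alpha_1$-cyclic} if
\[\UU=\LL_{-1}\oplus\LL_1,\qquad\VV=\LL_{-2}\oplus\LL_0\oplus\LL_2,\qquad\LL_{-i}=\LL_i^\vee,\qquad\LL_0=\mathcal O_\oX,\]
the form $B$ is the duality pairing, and $\Phi$ is given by \eqref{eq:cyclic}, with $\beta\not\equiv0$ and $\tau$ nowhere zero on $X$.

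It satisfies \textbf{assumption A} if $\tau\colon\LL_1\to\LL_2\otimes\KK_\oX(D)$ is an isomorphism over all of $\oX$ and, at each $p\in D$, the flags are defined by giving $\LL_{-2},\dots,\LL_2$ the weights $-\delta_p,-\delta_p,0,\delta_p,\delta_p$ for some $\delta_p\in(-1/2,1/2)$. It has \textbf{non-zero weights} if no $\delta_p$ vanishes.
\end{definition}

From now on $(\EE,\Phi)$ is $\alpha_1$-cyclic and satisfies assumption A. In particular,
\begin{equation}\label{eq:degree}
\pardeg\LL_2=\pardeg\LL_1-\kappa.
\end{equation}
For local computations we take holomorphic frames $e_i$ of $\LL_i$, with $e_{-i}$ dual to $e_i$, and write $\tau=a\,\dd z$ and $\gamma=c\,\dd z$ in these frames.

\begin{proposition}\label{prop:stable}
$(\EE,\Phi)$ is stable if and only if $\gamma\not\equiv0$ or $\pardeg\LL_1<\kappa/2$.
\end{proposition}

\begin{proof}
Let $\UU'\oplus\VV'\neq0$ be isotropic and $\Phi$-invariant. Then $\UU'$ is $0$, $\LL_1$ or $\LL_{-1}$, and $\VV'$ has rank at most one. We work on the dense subset of $X$ where $\beta\neq0$. The case $\UU'=\LL_{-1}$ is impossible, since $\VV'$ would contain the non-isotropic line $\LL_0$. If $\UU'=\LL_1$, then $\VV'$ is the image of $\LL_1$, spanned by $ae_2+ce_{-2}$. If $\UU'=0$, then $\VV'$ is the kernel of $\Phi|_\VV$, spanned by $ae_2-ce_{-2}$. These vectors are isotropic only where $c=0$.

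So if $\gamma\not\equiv0$ there is nothing to test. If $\gamma\equiv0$, the subbundles to test are exactly $\LL_2$ and $\LL_1\oplus\LL_2$, of parabolic degrees $\pardeg\LL_1-\kappa$ and $2\pardeg\LL_1-\kappa$. As $\kappa>0$, both are negative if and only if $\pardeg\LL_1<\kappa/2$.
\end{proof}

In the rest of this section we assume the hypotheses of Theorem \ref{thm:main}(2). Then $\pardeg\LL_2<0$ by \eqref{eq:degree}. The next lemma is the usual symmetry argument for cyclic Higgs bundles, as in \cite{Ba,CL}.

\begin{lemma}\label{lemma:split}
The bundles $\LL_i$ are pairwise $h$-orthogonal, and conjugation maps $\LL_i$ isometrically onto $\LL_{-i}$.
\end{lemma}

\begin{proof}
We first show that $h$ is unique. An automorphism preserves $\LL_1$ and $\LL_{-1}$, because $\SO(2,\mathbb C)$ preserves each isotropic line. It therefore preserves $\LL_0$, which is generically the image of $\LL_{-1}$ under $\Phi$, and permutes the isotropic lines $\LL_{\pm2}$ orthogonal to $\LL_0$ in $\VV$. It cannot exchange them, since their parabolic degrees have opposite signs. So it is diagonal. Commuting with $\tau$, $\beta$ and their duals makes it scalar, and the only scalar in $\SO(3,\mathbb C)$ is $1$. Fact \ref{fact:HK} now gives uniqueness.

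Let $s$ act on $\LL_i$ by $(\iu)^i$. It is a section of $\SO(\UU)\times\SO(\VV)$ preserving the flags, and $s\Phi s^{-1}=\iu\,\Phi$. Multiplying $\Phi$ by $\iu$ does not change \eqref{eq:Hitchin}, so $s^*h=h$ by uniqueness. Hence the eigenbundles $\LL_{-1}$, $\LL_0$, $\LL_1$ and $\LL_{-2}\oplus\LL_2$ of $s$ are orthogonal. Moreover $s$ commutes with conjugation, which therefore preserves $\LL_0$ and $\LL_{-i}\oplus\LL_i$ for $i=1,2$.

Finally, let $0\neq e\in\LL_i$ with $i\neq0$. Then $h(e,\bar e)=B(e,e)=0$, and so $B(\bar e,\bar e)=h(\bar e,e)=0$. Thus $\bar e$ is orthogonal to $e$ and spans the other isotropic line $\LL_{-i}$. Conjugation is isometric because $B$ is symmetric.
\end{proof}

\subsection{Higgs Field Estimates}

Let $\|\tau\|$ be the operator norm of $\tau(\xi)\colon\LL_1\to\LL_2$ for a real tangent vector $\xi$ of hyperbolic length one, and define $\|\beta\|$ and $\|\gamma\|$ in the same way. These are functions on $X$.

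\begin{proposition}\label{prop:gap}
We have $\|\tau\|\geqslant1/2$ and $k:=\sup_X\|\gamma\|/\|\tau\|<1$. Consequently $\|\tau\|-\|\gamma\|\geqslant(1-k)/2>0$ on $X$.
\end{proposition}

\begin{proof}
Write $g_{\mathrm{hyp}}=\lambda^2|\dd z|^2$ and $H_i=h(e_i,e_i)$. By Lemma \ref{lemma:split}, $H_{-i}=H_i^{-1}$, so
\[\|\tau\|^2=\frac{|a|^2H_2}{\lambda^2H_1},\qquad\|\gamma\|^2=\frac{|c|^2}{\lambda^2H_1H_2}.\]
The Laplacian $\Delta=4\lambda^{-2}\partial_z\partial_{\bar z}$ satisfies $\Delta\ln\lambda=1$, and the diagonal entries of \eqref{eq:Hitchin} on $\LL_1$ and $\LL_2$ read
\[\Delta\ln H_1=4\bigl(\|\beta\|^2-\|\tau\|^2-\|\gamma\|^2\bigr),\qquad\Delta\ln H_2=4\bigl(\|\tau\|^2-\|\gamma\|^2\bigr).\]
Therefore
\begin{equation}\label{eq:Toda}
\Delta\ln\|\tau\|=4\|\tau\|^2-2\|\beta\|^2-1,\qquad\Delta\ln\|\gamma\|=4\|\gamma\|^2-2\|\beta\|^2-1,
\end{equation}
the second equation holding where $\gamma\neq0$.

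At a puncture of weight $\delta$, both $\lambda$ and $|a|$ are $|z|^{-1+o(1)}$, since $g_{\mathrm{hyp}}$ has a cusp and $\tau$ has a simple pole. Both $H_1$ and $H_2$ are $|z|^{-2\delta+o(1)}$, and $c=O(z^{\lceil-2\delta\rceil-1})$ by \eqref{eq:parabolic}. Hence
\begin{equation}\label{eq:cusp}
\|\tau\|=|z|^{o(1)},\qquad\|\gamma\|\leqslant|z|^{\nu+o(1)},\qquad\nu:=\lceil-2\delta\rceil+2\delta,
\end{equation}
and $\nu>0$ because $2\delta\notin\mathbb Z$.

The bound on $\|\tau\|$ follows as in Ahlfors' form of the Schwarz lemma \cite{Ah}. By \eqref{eq:Toda}, the function $u=\max\{0,-\ln(2\|\tau\|)\}$ satisfies $\Delta u>0$ wherever $u>0$, so it is subharmonic on $X$. On a small punctured disk $0<|z|\leqslant r$ around a point of $D$, and for $t>0$, the subharmonic function $u+t\ln|z|$ tends to $-\infty$ at the center by \eqref{eq:cusp}. It is therefore largest on $|z|=r$. Letting $t\to0$, the same holds for $u$. So $u$ attains its maximum on $X$. A positive maximum would contradict $\Delta u>0$. Hence $u\equiv0$, that is, $\|\tau\|\geqslant1/2$.

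By \eqref{eq:cusp}, the ratio $\|\gamma\|/\|\tau\|$ tends to $0$ at $D$, so its supremum $k$ is attained. Suppose that $k\geqslant1$. On the connected surface $X\setminus\{\gamma=0\}$, the function $\varphi=\ln(\|\gamma\|/\|\tau\|)$ then attains a non-negative maximum, and \eqref{eq:Toda} gives
\[\Delta\varphi=4\|\tau\|^2(e^{2\varphi}-1)=q\varphi\]
with $q$ smooth and positive. By the strong maximum principle for $\Delta-q$, the function $\varphi$ is constant. Thus $\|\gamma\|\equiv k\|\tau\|$ on $X$, so $D=\emptyset$ and $\gamma$ has no zeros. But then $\gamma/\tau$ trivializes $\LL_2^{-2}$, contradicting $\deg\LL_2<0$.
\end{proof}

\section{Growth Estimate}\label{sec:growth}

\begin{lemma}\label{lemma:growth}
Let $M$ be a complete connected Riemannian manifold, and let $W\to M$ be a Euclidean vector bundle of rank $\dim M$ with a metric connection $\nabla$. Suppose that a smooth section $w$ of $W$ satisfies, for some $\varepsilon>0$,
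\[\|\nabla_\xi w\|\geqslant\varepsilon\sqrt{1+\|w\|^2}\,\|\xi\|\qquad\text{for all }\xi\in TM.\]
Then $w$ has exactly one zero $o$, and $\|w(x)\|\geqslant\sinh(\varepsilon\,d(o,x))$ for all $x\in M$.
\end{lemma}

\begin{proof}
The map $\nabla w\colon TM\to W$ is injective, hence an isomorphism. So the zero set $Z$ of $w$ is discrete, by the inverse function theorem, and $\nabla_Yw=-w$ defines a smooth vector field $Y$ with
\[\|Y\|\leqslant\frac{\|w\|}{\varepsilon\sqrt{1+\|w\|^2}}.\]
Since $Y$ is bounded and $M$ is complete, its flow $\phi_t$ exists for all time. From $Y\|w\|^2=-2\|w\|^2$ we get $\|w(\phi_t(x))\|=e^{-t}\|w(x)\|$. The length of the trajectory of $x$ after time $T$ is therefore at most
\begin{equation}\label{eq:length}
\frac1\varepsilon\int_T^\infty\frac{e^{-t}\|w(x)\|}{\sqrt{1+e^{-2t}\|w(x)\|^2}}\,\dd t=\frac1\varepsilon\arsinh\bigl(e^{-T}\|w(x)\|\bigr).
\end{equation}
Hence, as $T\to\infty$, the maps $\phi_T$ converge locally uniformly to a continuous map $M\to Z$, which fixes $Z$ pointwise. As $M$ is connected and $Z$ is discrete, this map is constant. So $Z$ is a single point $o$, and every trajectory converges to it. Taking $T=0$ in \eqref{eq:length} gives $\varepsilon\,d(o,x)\leqslant\arsinh\|w(x)\|$.
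\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

We pull all bundles back to $\widetilde X$, and identify $(\EE_\RR)_\tx$ with $\RR^2\oplus\RR^3$ by $h$-orthonormal bases of $\UU_\RR$ and $\VV_\RR$. This fixes $\rho$ within its conjugacy class.

\begin{theorem}\label{thm:sharp}
Under the hypotheses of Theorem \ref{thm:main}(2), inequality \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
The number $\varepsilon=\inf_X(\|\tau\|-\|\gamma\|)$ is positive by Proposition \ref{prop:gap}. Fix $\sigma\in\pi_1(X)$, and put $x=\tx\cdot\sigma$ and $\mu_2=\alpha_2(\mu(\rho(\sigma)))$. The deck transformation identifies the fibers at $\tx$ and $x$, together with their metrics and splittings. Under this identification, $\mathrm D$-parallel transport from $\tx$ to $x$ is $\rho(\sigma)$ or its inverse, depending on convention, and both have the same Cartan projection. By \eqref{eq:KAK}, scaled by $\sqrt2$, there is a flat section $v$ of $\EE_\RR$ such that $v(\tx)\in\UU_\RR$ has length $\sqrt2$ and the $\VV$-component of $v(x)$ has length $\sqrt2\sinh\mu_2$.

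Let $v_i$ be the $\LL_i$-component of $v$. Since $v$ is real, Lemma \ref{lemma:split} gives $\|v_{-i}\|=\|v_i\|$. Hence
\[v_2(\tx)=0,\qquad\|v_2(x)\|\leqslant\sinh\mu_2.\]
Since $\mathrm D$ preserves $Q$, on all of $\widetilde X$ we have
\[2\|v_1\|^2-2\|v_2\|^2-\|v_0\|^2=Q(v,v)=2,\qquad\text{so}\qquad\|v_1\|\geqslant\sqrt{1+\|v_2\|^2}.\]
The Chern connection preserves each $\LL_i$, again by Lemma \ref{lemma:split}. For a real tangent vector $\xi$, the $\LL_2$-component of $\mathrm D_\xi v=0$ therefore reads $\nabla_\xi v_2=-\tau(\xi)v_1-\gamma(\xi)^{*}v_{-1}$. As $\tau(\xi)$ and $\gamma(\xi)^*$ are maps between Hermitian lines,
\[\|\nabla_\xi v_2\|\geqslant\bigl(\|\tau\|-\|\gamma\|\bigr)\|v_1\|\,\|\xi\|\geqslant\varepsilon\sqrt{1+\|v_2\|^2}\,\|\xi\|.\]
Apply Lemma \ref{lemma:growth} to $w=v_2$, regarding $\LL_2\to\widetilde X$ as a real bundle of rank two. The unique zero is $\tx$, so
\[\sinh\bigl(\varepsilon\,d(\tx,x)\bigr)\leqslant\|v_2(x)\|\leqslant\sinh\mu_2.\qedhere\]
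\end{proof}

Proposition \ref{prop:stable} and Theorem \ref{thm:sharp} together prove Theorem \ref{thm:main}.

\begin{remark}
If $\gamma\equiv0$, Proposition \ref{prop:gap} gives $\varepsilon\geqslant1/2$. Suppose in addition that $D=\emptyset$ and $\beta$ is an isomorphism. Then $\|\tau\|^2\equiv1$, $\|\beta\|^2\equiv3/2$, and $\rho$ is the fourth symmetric power of the uniformizing representation. In this case $\mu(\rho(\sigma))=(2\ell,\ell)$ with $\ell=d(\tx,\tx\cdot\sigma)$, so \eqref{eq:main} is an equality for every $\sigma$.
\end{remark}

\begin{remark}
The hypothesis of non-zero weights was used only to obtain $\nu>0$ in \eqref{eq:cusp}. At a puncture of weight zero where $\gamma$ has no pole, the estimates in \eqref{eq:cusp} hold with $\nu=1$. The proof thus covers such punctures as well, in agreement with \cite[Remark 3.16]{Zh}.
\end{remark}

\end{document}
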